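\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,times,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathrm{R}_2}
\newcommand{\Q}{\mathrm{Q}_2}
\newcommand{\WP}{\text{\textsc{WeakPar}}}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Weak Parity and the Saks--Wigderson Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1986, Saks and Wigderson evaluated the balanced AND/OR tree with $O(n^{\alpha})$ randomized queries, where $\alpha=0.7537\ldots$, and conjectured that randomness never gives a larger speedup. Their conjecture fails for general functions, but it has stayed open for read-once formulas, its original setting. We prove it there. Every read-once formula that depends on $n$ variables needs $n^{\alpha}/3$ queries, even with bounded error, and even if its gates are arbitrary weighted threshold or symmetric functions.

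We then turn to \textsc{Weak Parity}, the task of computing parity on a $1/2+\varepsilon$ fraction of the $n$-bit strings. We reduce its randomized query complexity, for all $\varepsilon$ and up to a constant factor, to the extreme case $\varepsilon=2^{-n}$. With a recent theorem of Kothari, this improves the lower bound $\Omega(n/\log(1/\varepsilon))$ to $\Omega(n/\log^{0.4852}(1/\varepsilon))$, which exceeds the quantum complexity whenever $\varepsilon=o(1)$. For algorithms that evaluate a read-once formula we get the tight bound $\Theta(n/\log^{1-\alpha}(1/\varepsilon))$. The exponent for unrestricted algorithms remains open.
\end{abstract}

\section{Introduction}

How much can randomness speed up the evaluation of a function in which all $n$ input bits interact? Aaronson, Ambainis, Balodis, and Bavarian \cite{aabb} gave this question a concrete form.

\begin{problem}[\textsc{Weak Parity}, or $\WP_{n,\varepsilon}$]
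Using as few queries to $X\in\{0,1\}^n$ as possible, output $x_1\oplus\cdots\oplus x_n$ with probability at least $2/3$, for all $X$ in some set of density at least $1/2+\varepsilon$.
\end{problem}

A few observations show what is at stake.

\begin{enumerate}
\item[(i)] A Boolean function has nonzero correlation with parity exactly when its real degree is $n$. So every function of degree $n$ that is easy for randomized algorithms solves $\WP_{n,2^{-n}}$ cheaply.

\item[(ii)] Every read-once formula over AND, OR, and NOT accepts an odd number of inputs, and therefore has degree $n$. The algorithm of \cite{aabb} uses the balanced binary AND/OR tree, which can be evaluated with $O(n^{\alpha})$ queries \cite{sw}, where
\[
\alpha=\log_2\frac{1+\sqrt{33}}{4}=0.7537\ldots.
\]
No function of degree $n$ is known to do better.

\item[(iii)] For larger $\varepsilon$, the algorithm of \cite{aabb} cuts $X$ into $m\approx\log_2(1/\varepsilon)$ blocks and evaluates the tree on their parities. This takes $O(n/m^{1-\alpha})$ queries. The lower bound proved in \cite{aabb} is $\Omega(n/m)$.
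\end{enumerate}

There are thus two places to look for a faster algorithm: a better formula, and a better use of the advantage $\varepsilon$. We show that neither exists.

The first of these questions is much older than \textsc{Weak Parity}. Saks and Wigderson \cite{sw} conjectured that the randomized query complexity of every Boolean function is $\Omega(\mathrm{D}(f)^{\alpha})$, where $\mathrm{D}(f)$ is its deterministic complexity. Ambainis et al.\ \cite{abb} refuted this with pointer functions, but those are far from read-once and do not have full degree. For read-once AND/OR formulas of arbitrary shape, Heiman and Wigderson \cite{hw} proved the lower bound $\Omega(n^{0.51})$. Amano \cite{amano} reduced the read-once conjecture to a statement about a real-valued function, and checked an approximate version by computer to obtain $\Omega(n^{0.746})$. To our knowledge, that is the best previous bound.

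\section{Our Results}

In Sections \ref{MERGE} and \ref{INEQ} we prove the Saks--Wigderson conjecture for read-once formulas. If such a formula depends on $n$ variables, then every bounded-error algorithm for it makes at least $n^{\alpha}/3$ queries. The gates may be linear threshold functions with arbitrary real weights, or arbitrary symmetric functions, of any fan-in. Earlier bounds for threshold gates were for unweighted gates, and either decayed with the depth \cite{hnw} or concerned uniform trees \cite{leonardos}.

The proof follows Saks and Wigderson in assigning prices to variables and merging sibling leaves, and follows Amano in looking for one real inequality that controls every merge. The new ingredient is an explicit potential, suggested by two quantities that merging conserves. The resulting inequality can be proved by hand.

In Section \ref{RESTR} we show that cutting the input into blocks is optimal. Let $W(m)$ be the randomized query complexity of $\WP_{m,2^{-m}}$. Then for all $2^{-n}\le\varepsilon\le1/2$,
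\[
\R(\WP_{n,\varepsilon})=\Theta\left(\frac{n}{m}\,W(m)\right),\qquad m=\lfloor\log_2(1/\varepsilon)\rfloor.
\]
This answers, for randomized algorithms, the question in \cite{aabb} of how to interpolate between the bounds for large and small $\varepsilon$. Huang's theorem \cite{huang} gives $W(m)=\Omega(\sqrt m)$, and Kothari's recent work \cite{kothari} gives $W(m)=\Omega(m^{0.5148})$. We deduce a lower bound of $\Omega(n/\log^{0.4852}(1/\varepsilon))$. Combining our two results, we also find that the algorithm of \cite{aabb} is optimal, for every $\varepsilon$, among algorithms that evaluate a formula of the above kind.

We do not determine $W$ itself, and we do not improve Kothari's exponent for general functions.

\section{Preliminaries}

\subsection{Query Complexity}

A randomized algorithm is a distribution over decision trees, none of which repeats a query along a path. We write $\R$ and $\Q$ for worst-case randomized and quantum query complexity with error $1/3$. We use two earlier results.

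\begin{theorem}[Aaronson et al.\ \cite{aabb}, using \cite{sw}]\label{upper}
Let $2^{-n}\le\varepsilon\le1/2$ and $m=\lfloor\log_2(1/\varepsilon)\rfloor$. Then $\R(\WP_{n,\varepsilon})=O(n/m^{1-\alpha})$ and $\Q(\WP_{n,\varepsilon})=O(n/\sqrt m)$. The randomized algorithm evaluates an AND/OR tree, or its negation, on the parities of disjoint blocks.
\end{theorem}

\begin{theorem}[Kothari {\cite[Theorem 3 and Remark 5]{kothari}}]\label{koth}
If a partial Boolean function $g$ on $m$ bits requires $m$ deterministic queries, then $\R(g)=\Omega(m^{0.5148})$.
\end{theorem}

\subsection{Read-Once Formulas}

A \emph{threshold gate} tests whether $\sum_iw_iy_i\ge\theta$, for real $w_i$ and $\theta$. A \emph{symmetric gate} depends only on $\sum_i y_i$. A \emph{read-once formula} is a tree of gates whose leaves are distinct variables. The functions computed by read-once formulas with threshold and symmetric gates are closed under restriction.

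We call a read-once formula \emph{binary} if its gates are two-input ANDs, two-input ORs, and NOTs. An input to a binary formula is \emph{reluctant} if no OR gate receives two $1$'s and no AND gate receives two $0$'s.

\subsection{Constants}

Throughout, we set
\[
\lambda=\frac{1+\sqrt{33}}4,\qquad \beta=\frac1\alpha,\qquad \delta=\beta-1=0.32674\ldots,\qquad \omega=\lambda-1=0.68614\ldots.
\]
These satisfy $2\lambda^2=\lambda+4$ and $\lambda^{\delta}=2/\lambda=\lambda-\frac12$. Also $2/\beta<1.51$.

\section{Lower Bound via Merging}\label{MERGE}

Our main result is the following. The AND/OR tree shows that it is tight up to a constant factor.

\begin{theorem}\label{main}
Suppose $f$ depends on $n$ variables and is computed by a read-once formula with threshold and symmetric gates. Then any randomized algorithm that computes $f$ with error at most $1/3$ makes at least $n^{\alpha}/3$ queries in expectation on some input.
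\end{theorem}

We begin by getting rid of the large gates.

\begin{lemma}\label{gates}
For $f$ as in Theorem \ref{main}, there is a binary formula on $n$ variables that agrees with $f$ on all its reluctant inputs.
\end{lemma}

\begin{proof}
After removing irrelevant subformulas, we may assume that each gate depends on all its inputs. It suffices to treat a single gate $g(y_1,\ldots,y_k)$, and then make the replacement at every gate.

Suppose first that $g$ is a threshold gate. By negating and reordering its inputs, assume $w_1\ge\cdots\ge w_k>0$. Choose $v\in\{0,1\}^{k-1}$ with $g(v,0)=0$ and $g(v,1)=1$. Let $G_k=y_k$. For $i<k$, let $G_i=y_i\vee G_{i+1}$ if $v_i=0$, and $G_i=y_i\wedge G_{i+1}$ if $v_i=1$. Put
\[
s_i=w_ky_k+\sum_{i\le j<k}w_j(y_j-v_j).
\]
We claim that on reluctant inputs, $s_i\in[w_k,w_i]$ if $G_i=1$, and $s_i\in[w_k-w_i,0]$ if $G_i=0$. This is clear for $i=k$. For the inductive step there are three cases.
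\begin{itemize}
\item If $y_i=v_i$, then $G_i=G_{i+1}$ and $s_i=s_{i+1}$.
\item If $y_i=1$ and $v_i=0$, then $G_i=1$, $G_{i+1}=0$, and $s_i=s_{i+1}+w_i$.
\item If $y_i=0$ and $v_i=1$, then $G_i=0$, $G_{i+1}=1$, and $s_i=s_{i+1}-w_i$.
\end{itemize}
In each case the claim follows from $w_i\ge w_{i+1}$. So $y$ weighs at least as much as $(v,1)$ when $G_1=1$, and at most as much as $(v,0)$ when $G_1=0$. Hence $g=G_1$ on reluctant inputs.

If $g$ is symmetric, choose $v$ with $g(v,0)\ne g(v,1)$, and use the same construction with unit weights. Then $s_1=G_1$ on reluctant inputs, so $g$ agrees there with $G_1$ or with its negation.
\end{proof}

Next we give each variable a \emph{price} $c=(c_0,c_1)$ with $c_0,c_1>0$. Querying the variable costs $c_0$ if its value is $0$, and $c_1$ if its value is $1$. Consider algorithms that err with probability at most $1/3$ on each reluctant input. The \emph{cost} of a priced binary formula is the least worst-case expected payment of such an algorithm on reluctant inputs.

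Call $c$ a \emph{merge} of the prices $a$ and $b$ if, for some $p\in(0,1)$,
\begin{align}
pc_0&\le a_0, & (1-p)c_0&\le b_0,\label{m1}\\
pc_1&\le pa_1+(1-p)a_0, & (1-p)c_1&\le(1-p)b_1+pb_0,\label{m2}
\end{align}
and
\begin{equation}
c_1\le pa_1+(1-p)b_1+\min\{(1-p)a_0,\;pb_0\}.\label{m3}
\end{equation}
Lowering a coordinate of a merge gives another merge. The next lemma is the reduction step of Saks and Wigderson \cite{sw}, which Santha \cite{santha} adapted to bounded error. We include a proof because we need $p$ to be a free parameter.

\begin{lemma}\label{merge}
Suppose a binary formula contains the gate $x\vee y$, where the variables $x,y$ have prices $a,b$. Replacing this gate by a new variable $w$, whose price is a merge of $a$ and $b$, does not increase the cost.
\end{lemma}

\begin{proof}
We simulate an algorithm for the old formula. With probability $p$ we set $(x,y)=(w,0)$, and otherwise we set $(x,y)=(0,w)$. We query $w$ only when the algorithm asks for the variable that holds it. Reluctant inputs go to reluctant inputs with the same output, so the error stays at most $1/3$.

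Fix the decision tree and the other variables, and look at the run with $x=y=0$. If it queries neither $x$ nor $y$, there is nothing to compare. Otherwise, by symmetry, say it queries $x$ first, and let $\theta\in\{0,1\}$ indicate whether it later queries $y$. Whatever the value of $w$, the simulation queries $w$ with probability $p+(1-p)\theta$. The old algorithm pays $a_0+\theta b_0$ for $x$ and $y$ when $w=0$. When $w=1$, it pays at least $pa_1+(1-p)(a_0+\theta b_1)$ in expectation. By (\ref{m1})--(\ref{m3}), the simulation pays no more, for either value of $\theta$. The payments for all other variables are unchanged.
\end{proof}

To see which potential to use, take $p=a_0/(a_0+b_0)$ and make (\ref{m1}) and (\ref{m3}) tight. Then both $c_0$ and $c_0(2c_1-c_0)$ are sums of the corresponding quantities for $a$ and $b$. Any weighted geometric mean of these two quantities is therefore superadditive. An AND gate conserves the mirror images of the same quantities. So for $\frac12<c_1/c_0<2$ we define
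\[
N_0(c)=c_0(2c_1-c_0)^{\delta},\qquad N_1(c)=c_1(2c_0-c_1)^{\delta},\qquad N(c)=\min\{N_0(c),N_1(c)\}.
\]
The function $N$ is symmetric in $c_0,c_1$ and homogeneous of degree $\beta$. Call a price \emph{admissible} if $\beta/2\le c_1/c_0\le2/\beta$.

\begin{lemma}\label{super}
Any two admissible prices $a,b$ have an admissible merge $c$ with $N(c)\ge N(a)+N(b)$.
\end{lemma}

We prove Lemma \ref{super} in the next section.\medskip

\begin{proof}[Proof of Theorem \ref{main}]
Take the binary formula from Lemma \ref{gates}, and give every variable the price $(1,1)$, which has $N=1$. Repeatedly apply Lemmas \ref{merge} and \ref{super} to a lowest two-input gate. Negations are absorbed by swapping the coordinates of a price, and AND gates are handled by De Morgan's law. Swapping preserves both $N$ and admissibility.

We end with a single variable whose price $c$ satisfies $N(c)\ge n$. Since $N(c)\le\max\{c_0,c_1\}^{\beta}$, one coordinate of $c$ is at least $n^{\alpha}$. An algorithm with error $1/3$ must query this variable with probability at least $1/3$, and that probability does not depend on its value. So the final cost, and hence the initial cost, is at least $n^{\alpha}/3$.
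\end{proof}

\section{Proof of the Superadditivity Lemma}\label{INEQ}

We first describe where $N_0$ and $N_1$ cross. We then treat two ranges of prices, which call for different choices of $p$.

\subsection{Comparing $N_0$ and $N_1$}

For a price $c$, write $z=2c_1/c_0-1\in(0,3)$. Admissible prices have $\delta\le z<2.02$. We have
\[
N(c)=c_0^{\beta}z^{\delta}e^{-h(z)},\qquad h=\max\{D,0\},\qquad D(z)=\ln\frac{N_0}{N_1}=\delta\ln\frac{2z}{3-z}-\ln\frac{1+z}{2}.
\]

\begin{lemma}\label{hlem}
Let $s=0.0237$. The function $D$ is positive exactly on $(\omega,1)\cup(2\omega,3)$. Moreover:
\begin{enumerate}
\item[(i)] $h(z)\ge s\ln(z/(2\omega))$ for all $z$;
\item[(ii)] $h(z)\le\min\{0.017\ln(z/\omega),\;0.0014\}$ for $\omega\le z\le1$;
\item[(iii)] $h(z')\ge h(z)-0.0101\ln(z'/z)$ for $z'\ge z$.
\end{enumerate}
\end{lemma}

\begin{proof}
At $z=\omega,1,2\omega$, the ratio $2z/(3-z)$ equals $\lambda^{-1},1,\lambda$, while $(1+z)/2$ equals $\lambda^{-\delta},1,\lambda^{\delta}$. So $D$ vanishes at these three points. Also,
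\[
zD'(z)=\frac{z^2-3(1-\delta)z+3\delta}{4-(z-1)^2}.
\]
The numerator has roots $z_1=0.8108\ldots$ and $z_2=1.2089\ldots$, which gives the sign pattern.

On $[2\omega,3)$, the fraction increases from $0.02374\ldots$, which gives (i). On $[\omega,z_1]$, it decreases from $0.0167\ldots$, and $D(z_1)=0.00131\ldots$, which gives (ii). The fraction is negative only on $(z_1,z_2)$, where the numerator exceeds $-0.0397$ and the denominator exceeds $3.95$. This gives (iii).
\end{proof}

\subsection{Comparable Prices}

Suppose that $b_1\le a_1+b_0$ and $a_1\le b_1+a_0$. By symmetry and scaling, assume $a_0=t\le1/2$ and $b_0=1-t$. Then
\[
c=\bigl(1,\;ta_1+(1-t)b_1+t(1-t)\bigr)
\]
is a merge with $p=t$. Indeed, (\ref{m1}) and (\ref{m3}) are equalities, and (\ref{m2}) restates our two assumptions. The parameters $z,z_a,z_b$ of $c,a,b$ satisfy
\[
z=t^2z_a+(1-t)^2z_b.
\]
For $t\ge1/4$ this gives $z<1.27$. For $t\le1/4$ the same bound follows from $c_1\le a_1+b_0\le1+0.51t$. Thus $z<2\omega$.

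Put $X=tz_a/z$ and $Y=(1-t)z_b/z$, so that $tX+(1-t)Y=1$. Dividing by $z^{\delta}$, the inequality $N(a)+N(b)\le N(c)$ becomes
\begin{equation}\label{goal}
S:=tX^{\delta}e^{-h(z_a)}+(1-t)Y^{\delta}e^{-h(z_b)}\le e^{-h(z)}.
\end{equation}
By concavity, $S\le1$. So (\ref{goal}) holds whenever $h(z)=0$.

The price $c$ is admissible unless $z<\delta$. In that case we lower $c_0$ to $2c_1/\beta$. This only increases $N=N_0$, because $\partial N_0/\partial c_0$ has the sign of $2c_1-\beta c_0$.

It remains to prove (\ref{goal}) for $\omega<z<1$. Write $L=\ln(z/\omega)>0$ and $\eta=\frac12-t$. By Lemma \ref{hlem},
\begin{equation}\label{hab}
h(z)\le\min\{0.017L,\,0.0014\},\qquad h(z_a)\ge s\Bigl(L+\ln\frac{X}{2t}\Bigr),\qquad h(z_b)\ge s\Bigl(L+\ln\frac{Y}{2-2t}\Bigr).
\end{equation}
Let $\kappa=\delta-s$. The weighted AM--GM inequality gives
\[
X^{\delta}e^{-h(z_a)}\le(2t)^sX^{\kappa}\le\delta X+(1-\kappa)(\kappa/\delta)^{\kappa/(1-\kappa)}(2t)^{s/(1-\kappa)}.
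\]
Evaluating the constants, we get
\begin{equation}\label{small}
X^{\delta}e^{-h(z_a)}\le\delta X+1-\delta-\gamma(t),\qquad\text{where }\gamma(t)=0.6732-0.6746\,(2t)^{0.034}.
\end{equation}
Together with $Y^{\delta}\le\delta Y+1-\delta$, this yields
\begin{equation}\label{slack}
S\le1-t\gamma(t).
\end{equation}
The function $t\gamma(t)$ is concave. At $t=0.1$, $0.4$, and $0.45$, it exceeds $0.0034$, $0.00147$, and $0.00045$ respectively. We now distinguish five cases.

\medskip\noindent\textbf{Case 1: $t\le0.1$.} Here $\gamma(t)\ge0.034$ and $X<1$. Hence $z_b/z=Y/(1-t)$ lies in $[1,(1-t)^{-2}]$, and Lemma \ref{hlem}(iii) gives $e^{h(z)-h(z_b)}\le1+0.022t$. Let $P=t(\delta X+1-\delta)\le t$. Then $(1-t)Y^{\delta}\le1-P$, so by (\ref{small}),
\[
e^{h(z)}S\le1.0015P-0.034t+(1-P)(1+0.022t)\le1.
\]

\medskip\noindent\textbf{Case 2: $0.1\le t\le0.4$.} By concavity, $t\gamma(t)\ge0.0014\ge h(z)$. So (\ref{slack}) gives (\ref{goal}).

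\medskip\noindent\textbf{Case 3: $\eta\le0.1$ and $L\ge8\eta^2$.} Let $s'=s/(1-\kappa)<0.035$. By (\ref{hab}) and H\"older's inequality,
\[
S\le e^{-sL}\left[t(2t)^sX^{\kappa}+(1-t)(2-2t)^sY^{\kappa}\right]\le e^{-sL}\varphi(2\eta)^{1-\kappa},
\]
where $\varphi(x)=\frac12\bigl((1-x)^{1+s'}+(1+x)^{1+s'}\bigr)$. We have $\varphi(0)=1$, $\varphi'(0)=0$, and $\varphi''(x)\le s'(1+s')/(1-x^2)$. Hence $\varphi(2\eta)\le1+2.2s'\eta^2$, and
\[
S\le\exp(-sL+2.2s\eta^2)\le\exp(-0.725\,sL)\le\exp(-0.017L)\le e^{-h(z)}.
\]

\medskip\noindent\textbf{Case 4: $0.05\le\eta\le0.1$ and $L<8\eta^2$.} Now $h(z)\le0.136\eta^2$. The concave function $t\gamma(t)-0.136\eta^2$ is positive at $t=0.4$ and at $t=0.45$. So (\ref{slack}) again gives (\ref{goal}).

\medskip\noindent\textbf{Case 5: $\eta\le0.05$ and $L<8\eta^2$.} Again $h(z)\le0.136\eta^2$, and now also $\eta\ge2.5L$.

If $X\le1-1.7\eta$, we use the bound $X^{\delta}\le\delta X+1-\delta-0.109(1-X)^2$, valid for $X\le1$. It gives
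\[
S\le1-0.45\cdot0.109\cdot(1.7\eta)^2\le1-h(z).
\]
If $X>1-1.7\eta$, then $\ln(X/(2t))\ge0.3\eta$, so $h(z_a)\ge1.75\,sL$. Since $tX^{\delta}>0.43$ and $L\le0.02$,
\[
S\le1-tX^{\delta}\bigl(1-e^{-h(z_a)}\bigr)\le1-0.43\cdot0.99\cdot1.75\,sL\le1-0.017L\le1-h(z).
\]
Either way $S\le e^{-h(z)}$. This completes the proof for comparable prices.

\subsection{Lopsided Prices}

By symmetry, the only remaining possibility is $b_1>a_1+b_0$. Scale so that $b_0=1$, and write $b_1=1+a_1+d$ with $d>0$. Admissibility gives
\begin{equation}\label{adm}
a_1+d\le0.51,\qquad a_0\le1.51a_1.
\end{equation}
Let $k=a_0/(1+d)$, and consider the path
\[
c(u)=\left(1+u,\;1+a_1+\frac{d}{1+u}\right),\qquad0\le u\le k.
\]
It starts at $c(0)=b$. We claim that $c(k)$ is a merge with $p=k/(1+k)$. Condition (\ref{m1}) says that $k\le a_0$ and $1\le b_0$. Condition (\ref{m2}) follows from $c_1(k)\le b_1$, because $pb_1=pa_1+(1-p)a_0$. Condition (\ref{m3}) is an equality.

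The ratio $r(u)=c_1(u)/c_0(u)$ decreases along the path, and by (\ref{adm}) it stays above $(1+a_1)/(1+a_0)>0.85$. In particular, $c(k)$ is admissible.

For ratios $r\in[0.85,2/\beta]$, wherever $N$ is differentiable, we have
\begin{equation}\label{grad}
c_0^{-\delta}\frac{\partial N}{\partial c_0}\ge r-0.37,\qquad c_0^{-\delta}\frac{\partial N}{\partial c_1}\le1.56-0.86r.
\end{equation}
To check this, first suppose $1\le r\le\lambda-\frac12$, so that $N=N_0$. The left-hand sides are then $z^{\delta}-\delta z^{\delta-1}$, which is concave, and $2\delta z^{\delta-1}$, which is convex. So it suffices to check the endpoints. The first function takes the values $0.673\ldots$ and $0.844\ldots$ there, and the second takes the values $0.653\ldots$ and $0.528\ldots$.

Elsewhere in the range, $N=N_1$. The left-hand sides are then $2\delta r(2-r)^{\delta-1}$, which is convex, and $(2-r)^{\delta}-\delta r(2-r)^{\delta-1}$, which is concave. So it suffices to check their tangents at $r=1$. These have values $0.653\ldots$ and $0.673\ldots$, and slopes $1.093\ldots$ and $-0.873\ldots$. This proves (\ref{grad}).

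By (\ref{grad}), for almost every $u$,
\[
\frac{\mathrm d}{\mathrm du}N(c(u))\ge(1+u)^{\delta}r(u)-0.37(1+u)^{\delta}-d\bigl(1.56-0.86\,r(u)\bigr).
\]
Substitute $r(u)=(1+a_1)(1+u)^{-1}+d(1+u)^{-2}$, and bound each power of $1+u$ by its tangent at $u=0$. The right-hand side is then at least $G-Ku$, where
\begin{align*}
G&=0.63+a_1+0.3d+0.86\,d(a_1+d),\\
K&=0.795+0.674a_1+2.534d+0.86\,d(a_1+2d).
\end{align*}
By (\ref{adm}), $K\le1.14+2.3d+0.86d^2\le1.15(1+d)^2$. Integrating,
\[
N(c(k))-N(b)\ge k\bigl(G-0.575(1+d)a_0\bigr).
\]
On the other hand, the tangent to $x^{\delta}$ at $x=1/2$ gives
\[
N(a)\le a_0(2a_1-a_0)^{\delta}\le k(1+d)\bigl(0.537+0.522(2a_1-a_0)\bigr).
\]
Subtracting, and using both parts of (\ref{adm}),
\begin{align*}
\frac{N(c(k))-N(b)-N(a)}{k}&\ge G-(1+d)(0.537+1.125a_1)\\
&=0.093-0.125a_1-0.237d-0.265\,a_1d+0.86d^2\\
&\ge0.029-0.248d+1.125d^2.
\end{align*}
The last quadratic has negative discriminant, so it is positive. This completes the proof of Lemma \ref{super}, and with it the proof of Theorem \ref{main}.

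\section{Lower Bound via Biased Restrictions}\label{RESTR}

We now return to \textsc{Weak Parity} with general $\varepsilon$. A random restriction that leaves about $m$ variables free shrinks a decision tree by a factor of about $n/m$. Unfortunately, the advantage $\varepsilon$ might survive in only a $2^{-m}$ fraction of restrictions, and the tree might fail to shrink on precisely those.

Our remedy is to sample restrictions in proportion to their advantage. Fixing a variable cannot decrease the positive part of the advantage on average, so this bias never favors leaving a variable free. We measure shrinkage by an exponentially weighted count of leaves, as in Rossman \cite{rossman} and Kothari \cite{kothari}.

\begin{lemma}\label{restr}
Let $2^{-n}\le\varepsilon\le1/2$ and $m=\lfloor\log_2(1/\varepsilon)\rfloor$. Let $A\subseteq\{0,1\}^n$ have density at least $1/2+\varepsilon$, and let $\mathcal D$ be a distribution over decision trees of depth at most $T$. Then there is an $m$-dimensional subcube in which $A$ has density greater than $1/2$, and on which a tree drawn from $\mathcal D$ has expected depth at most $200\,Tm/n$.
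\end{lemma}

\begin{proof}
It suffices to find such a subcube of dimension at least $m$. We can then fix more variables one at a time, keeping the density above $1/2$, and depths only go down. If $m>n/16$, the whole cube will do. So assume $m\le n/16$, and let $p=8m/n$ and $q=p/(1-p)\le16m/n$.

Draw $\rho\in\{0,1,*\}^n$ by making each coordinate $*$ with probability $p$, and a uniform bit otherwise. Let $\sigma(\rho)$ be the amount by which the density of $A$ in the subcube $\rho$ exceeds $1/2$, or $0$ if it does not. Then $\E[\sigma]\ge\varepsilon$. Define the distribution
\[
\nu(\rho)=\frac{\Pr[\rho]\,\sigma(\rho)}{\E[\sigma]}.
\]
By a Chernoff bound, the original distribution gives fewer than $m$ stars with probability at most $2^{-4m}$. Since $\sigma\le1/2$ and $\varepsilon>2^{-m-1}$, this event has $\nu$-probability at most $2^{-3m}\le1/8$.

Fix a tree of depth at most $T$. Let $\ell$ be a leaf, and let $J$ be a subset of the variables queried on the way to $\ell$. Define two events. Both require $\rho$ to fix the queried variables outside $J$ to their values in $\ell$. In addition, $E_{\ell,J}$ requires every coordinate in $J$ to be a star, while $F_{\ell,J}$ requires none of them to be. We claim that
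\begin{equation}\label{dom}
\nu(E_{\ell,J})\le q^{|J|}\,\nu(F_{\ell,J}).
\end{equation}
Indeed, filling in the coordinates $J$ of some $\rho\in E_{\ell,J}$ produces $2^{|J|}$ restrictions in $F_{\ell,J}$, and different $\rho$'s produce different ones. Each has probability $(2q)^{-|J|}\Pr[\rho]$. By convexity of the positive part, the average of their $\sigma$-values is at least $\sigma(\rho)$. This proves (\ref{dom}).

Let $\Delta(\rho)$ be the depth of the restricted tree. A deepest leaf of that tree gives a pair $(\ell,J)$ with $|J|=\Delta(\rho)$ for which $E_{\ell,J}$ occurs. So by (\ref{dom}),
\[
\E_{\nu}\bigl[2^{\Delta}\bigr]\le\sum_{\ell,J}2^{|J|}\nu(E_{\ell,J})\le\E_{\nu}\Bigl[\sum_{\ell,J}(2q)^{|J|}\mathbf 1_{F_{\ell,J}}\Bigr].
\]
For every fixed $\rho$, the inner sum is at most $(1+4q)^T$, by induction on the depth. If the root variable lies outside $J$, then at most one subtree contributes. If it lies in $J$, then each of the two subtrees contributes with a factor of at most $2q$.

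By Jensen's inequality, $\E_{\nu}[\Delta]\le T\log_2(1+4q)\le96\,Tm/n$. Now average over $\mathcal D$ and apply Markov's inequality. With $\nu$-probability at least $1/2$, the expected restricted depth is at most $200\,Tm/n$. Some such $\rho$ has at least $m$ stars, and it has $\sigma(\rho)>0$ because it lies in the support of $\nu$.
\end{proof}

Recall that $W(m)=\R(\WP_{m,2^{-m}})$.

\begin{theorem}\label{alleps}
For $2^{-n}\le\varepsilon\le1/2$ and $m=\lfloor\log_2(1/\varepsilon)\rfloor$,
\[
\R(\WP_{n,\varepsilon})=\Theta\left(\frac nm\,W(m)\right).
\]
\end{theorem}

\begin{proof}
The upper bound is the block construction of \cite{aabb}. Split the input into $m$ nonempty blocks of size at most $\lceil n/m\rceil$. Their parities are uniformly distributed, so we may run an algorithm for $\WP_{m,2^{-m}}$ on them.

For the lower bound, take a $T$-query algorithm, let $A$ be the set on which it succeeds, and apply Lemma \ref{restr}. On the resulting subcube, replace each tree of depth greater than $2400\,Tm/n$ by a leaf. This raises the error on $A$ to at most $1/3+1/12$, and a majority vote of $O(1)$ runs brings it back to $1/3$. After negating the output if necessary, we have an algorithm for $\WP_{m,2^{-m}}$. Thus $W(m)=O(Tm/n)$.
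\end{proof}

\begin{corollary}
For $2^{-n}\le\varepsilon\le1/2$, we have $\R(\WP_{n,\varepsilon})=\Omega\bigl(n/\log^{0.4852}(1/\varepsilon)\bigr)$. In particular, $\Q(\WP_{n,\varepsilon})=o(\R(\WP_{n,\varepsilon}))$ whenever $\varepsilon=o(1)$.
\end{corollary}

\begin{proof}
Parity restricted to a subset of $\{0,1\}^m$ of density greater than $1/2$ requires $m$ deterministic queries. An adversary can answer so that the density stays above $1/2$, and when one variable remains, both completions lie in the set. So $W(m)=\Omega(m^{0.5148})$ by Theorem \ref{koth}. Now apply Theorems \ref{alleps} and \ref{upper}.
\end{proof}

For formulas, Theorem \ref{main} supplies the exact exponent.

\begin{theorem}
Let $2^{-n}\le\varepsilon\le1/2$. Suppose $f:\{0,1\}^n\to\{0,1\}$ is computed by a read-once formula with threshold and symmetric gates, and agrees with parity on at least a $1/2+\varepsilon$ fraction of inputs. Then
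\[
\R(f)\ge\frac{n}{600\,\log_2^{1-\alpha}(1/\varepsilon)}.
\]
This is tight up to a constant factor for all $n$ and $\varepsilon$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{restr} to an optimal algorithm for $f$, with $A$ the set where $f$ agrees with parity. The restricted function is correlated with the parity of its $m$ variables, so it depends on all of them. It is still computed by a formula of the same kind. Theorem \ref{main} now gives $200\,\R(f)\,m/n\ge m^{\alpha}/3$.

Tightness follows from Theorem \ref{upper}, since parity is a symmetric gate.
\end{proof}

\section{Open Problems}

The main question left is the growth of $W(m)$, which lies between $\Omega(m^{0.5148})$ and $O(m^{\alpha})$. By Theorem \ref{alleps}, an answer would determine the randomized complexity of \textsc{Weak Parity} for every $\varepsilon$. A lower bound of $\Omega(m^{\alpha})$ would also prove the Saks--Wigderson conjecture with degree in place of deterministic complexity. We mention three narrower questions.

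\begin{enumerate}
\item[(1)] Does Theorem \ref{main} extend to all gates of full degree on four or five inputs? One gate that beats the exponent $\alpha$ under composition would give a faster algorithm for \textsc{Weak Parity}.

\item[(2)] Read-once AND/OR formulas compute connectivity in series-parallel networks. Does $s$--$t$ connectivity need $\Omega(n^{\alpha})$ queries in every network with $n$ relevant edges?

\item[(3)] Can Lemma \ref{merge} be combined with Kothari's shrinkage argument? The obstacle is that, for a general function, the hard inputs used after a merge may depend on which of the two variables was chosen to hold $w$.
\end{enumerate}

\end{document}
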